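\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\FF{\mathcal{F}}
\newcommand\TT{\mathcal{T}}
\newcommand\UU{\mathcal{U}}
\newcommand\VV{\mathcal{V}}
\newcommand\g{\mathfrak{g}}
\newcommand\m{\mathfrak{m}}
\newcommand\Inv{\overline{\mathrm{Inv}}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\title{A short proof of the stability theorem for $L$-foliations}
\author{Claude}
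\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a smooth complex projective variety $X$, a Lie algebra $\g$ of global vector fields generates an involutive subsheaf $\TT\FF(\g)\subseteq\TT X$. Velazquez proved that, after a flattening stratification, this construction is a local isomorphism between the moduli spaces of subalgebras and of involutive subsheaves, provided that $H^0(X,\TT\FF(\g))=\g$ and $H^1(X,\TT\FF(\g))=0$. We give a short proof by working with the normal sheaf over a local ring. Its tools are Nakayama's lemma and the finite generation of global sections. It also shows that the vanishing of $H^1$ can be replaced by a weaker condition.
\end{abstract}

\section{Introduction}

Fix a smooth complex projective variety $X$ and put $L=H^0(X,\TT X)$. Foliations whose general leaves are orbits of a Lie group, known as \emph{$L$-foliations}, account for many irreducible components of spaces of foliations; see \cite{CLN}, \cite{CP}, \cite{LPT} and \cite{PS}. The reason is a \emph{stability} property: in good cases, every small deformation of such a foliation comes again from an action. Velazquez \cite{Vel} gave this a general form by comparing two moduli spaces. The purpose of this note is to simplify the proof of that comparison.

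We first recall its setting. A subalgebra $\g\subseteq L$ generates an involutive subsheaf $\TT\FF(\g)$ of $\TT X$, and so an exact sequence
\begin{equation}\label{seq}
\FF(\g):\quad 0\to\TT\FF(\g)\to\TT X\to N_{\FF(\g)}\to 0 .
\end{equation}
One calls $\g$ \emph{maximal} when $H^0(X,\TT\FF(\g))=\g$. All schemes are over $\CC$, and $\TT X_S$ is the tangent sheaf of $X\times S$ relative to $S$.

\begin{definition}
A \emph{flat family of involutive subsheaves} over $S$ is a coherent subsheaf of $\TT X_S$ that is closed under the bracket and has $S$-flat quotient. A \emph{family of $d$-dimensional subalgebras} over $S$ is a rank $d$ subbundle of $L\otimes\OO_S$ that is closed under the bracket.
\end{definition}

Families of the first kind are represented by a subscheme $\Inv\subseteq\Quot(\TT X)$, locally of finite type (see \cite{Pou}, \cite{Quall}, \cite{Vel}). Those of the second kind are represented by a closed subscheme $S(d)$ of the Grassmannian of $L$ (see \cite{Rich}). Let $N_d$ be the quotient of $\TT X_{S(d)}$ by the subsheaf that the universal subalgebra generates, and let $\Sigma=\coprod_i S(d)_i\to S(d)$ be its flattening stratification. Since $N_d$ becomes flat over $\Sigma$, it defines a morphism
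\[
\phi:\Sigma\to\Inv,\qquad \g\mapsto\FF(\g).
\]
A point of $S(d)$ or of $\Inv$ is \emph{rigid} if its $\Aut(X)$-orbit contains a non-empty Zariski open set. By translation, this is the same as the orbit being open.

\begin{theorem}\label{main}
Let $\g$ be a $d$-dimensional maximal subalgebra of $L$. Assume that $h^1(X,\TT\FF(\g))=0$ or, more generally, that $L\to H^0(X,N_{\FF(\g)})$ is surjective. Then $\phi$ maps an open neighborhood $\UU\subseteq\Sigma$ of $\g$ isomorphically onto an open neighborhood $\VV\subseteq\Inv$ of $\FF(\g)$. If moreover $\g$ is rigid, so is $\FF(\g)$.
\end{theorem}

The case $h^1(X,\TT\FF(\g))=0$ is \cite[Theorem 1]{Vel}. Its closest precursor is \cite[Corollary 6.1]{CP}, on spaces of twisted forms on $\PP^n$. The proof in \cite{Vel}, the only earlier one that we know, applies semicontinuity and the theorem on cohomology and base change to the \emph{tangent} sheaf of the universal family, in order to extend its sections from one fiber. It then uses the openness of maximality in $S(d)$ and compares the two universal families over successively smaller neighborhoods.

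We look at the \emph{normal} sheaf instead. Its sections on the special fiber come from $L$, so they extend to every deformation at no cost. A short induction then shows that, for a deformation $T$ of $\TT\FF(\g)$ over a local ring $A$ and a linear complement $W$ of $\g$ in $L$,
\[
L\otimes A=H^0(T)\oplus(W\otimes A).
\]
The theorem is read off from this splitting. Semicontinuity, the base change theorem and the openness of maximality are not used, and there are no neighborhoods to keep track of.

\begin{remark}
Inverting $\phi$ by taking global sections is Velazquez's idea. The isomorphism $L/\g\simeq H^0(X,N_{\FF(\g)})$ also appears at the end of \cite{Vel}, where it serves to compute the differential of $\phi$. Lemma \ref{basis} below is a degree zero case of Grothendieck's base change theorem \cite[III.12.11]{Hart}, for which see also \cite{Ten}. We prove that case directly, adapting the noetherian induction behind Nakayama's lemma for half-exact functors of Ogus and Bergman \cite{OB}.
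\end{remark}

\section{Preliminaries}

From now on $A$ denotes a noetherian local $\CC$-algebra with maximal ideal $\m$ and residue field $\CC$. We write $X_A=X\times\Spec A$, and $W_A=W\otimes_\CC A$ for a vector space $W$. Thus $H^0(\TT X_A)=L_A$. By Serre's theorem \cite[III.5.2]{Hart}, the global sections of a coherent sheaf on $X_A$ form a finitely generated $A$-module.

\begin{lemma}\label{basis}
Let $N$ be a coherent sheaf on $X_A$, flat over $A$. Let $W$ be a finite-dimensional vector space and $\alpha:W_A\to H^0(N)$ an $A$-linear map. If the induced map $W\to H^0(N/\m N)$ is bijective, then so is $\alpha$.
\end{lemma}

\begin{proof}
We show by noetherian induction that the induced map $\alpha_I:W_{A/I}\to H^0(N/IN)$ is bijective for every ideal $I\subseteq\m$. The case $I=\m$ is the hypothesis. Let $I\subsetneq\m$ and assume the claim for all larger proper ideals. Choose $t\in\m\setminus I$, and consider the proper ideals $J=\{a\in A: at\in I\}\supseteq I$ and $K=I+(t)\supsetneq I$. The sequence
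\[
0\to A/J\xrightarrow{\,t\,}A/I\to A/K\to0
\]
is exact, and stays so after tensoring with $N$. Hence we have a commutative diagram with exact rows
\[
\begin{tikzcd}
0\arrow[r] & W_{A/J}\arrow[r,"t"]\arrow[d,"\alpha_J"] & W_{A/I}\arrow[r]\arrow[d,"\alpha_I"] & W_{A/K}\arrow[r]\arrow[d,"\alpha_K"] & 0\\
0\arrow[r] & H^0(N/JN)\arrow[r,"t"] & H^0(N/IN)\arrow[r] & H^0(N/KN). &
\end{tikzcd}
\]
As $\alpha_K$ is bijective, the snake lemma shows that multiplication by $t$ gives isomorphisms
\[
\ker\alpha_J\simeq\ker\alpha_I,\qquad \coker\alpha_J\simeq\coker\alpha_I .
\]
If $J\neq I$, the left-hand sides vanish by induction. If $J=I$, then $t$ acts surjectively on the finitely generated modules $\ker\alpha_I$ and $\coker\alpha_I$, so they vanish by Nakayama's lemma.
\end{proof}

By a \emph{deformation over $A$} of a closed point $y$ of a scheme $Y$ we mean a morphism $\Spec A\to Y$ that sends the closed point to $y$. The following criterion is standard.

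\begin{lemma}\label{yoneda}
Let $f:Y\to Z$ be a morphism of schemes locally of finite type, and $y\in Y$ a closed point. Suppose that, for every $A$, it induces a bijection between the deformations over $A$ of $y$ and of $f(y)$. Then $f$ maps an open neighborhood of $y$ isomorphically onto one of $f(y)$.
\end{lemma}

\begin{proof}
Deformations of $y$ are local homomorphisms $\OO_{Y,y}\to A$, and likewise for $f(y)$. Both local rings are among the algebras $A$ allowed, so $\OO_{Z,f(y)}\to\OO_{Y,y}$ is an isomorphism by Yoneda's lemma. Its inverse involves finitely many denominators, and therefore extends to an inverse of $f$ between open neighborhoods \cite[6.5.4]{EGA}.
\end{proof}

It remains to spell out what a deformation is in each of our moduli spaces.

\subsection{Families of subalgebras}

A deformation of $\g$ in $S(d)$ is a direct summand $G$ of the $A$-module $L_A$, closed under the bracket, with $G/\m G=\g$. The modules $G$ and $L_A/G$ are then free, of ranks $d$ and $\dim L-d$.

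\subsection{Families of involutive subsheaves}

A deformation of $\FF(\g)$ in $\Inv$ is an involutive coherent subsheaf $T\subseteq\TT X_A$ such that $N=\TT X_A/T$ is flat over $A$ and $N/\m N=N_{\FF(\g)}$ as quotients of $\TT X$. Flatness of $N$ implies that $T/\m T=\TT\FF(\g)$.

\section{$L$-foliations}

\subsection{From subalgebras to foliations}

For a submodule $G\subseteq L_A$, let $\langle G\rangle\subseteq\TT X_A$ be the subsheaf it generates. Cokernels commute with pullback, so the pullback of $N_d$ along a deformation $G$ of $\g$ is $\TT X_A/\langle G\rangle$. By the defining property of the flattening stratification \cite[Lecture 8]{Mum}, a morphism to $S(d)$ factors through $\Sigma$ if and only if the pullback of $N_d$ is flat, and then it does so uniquely. Hence the deformations of $\g$ in $\Sigma$ are those $G$ for which $\TT X_A/\langle G\rangle$ is flat over $A$, and $\phi(G)=\langle G\rangle$.

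\subsection{Stability}

\begin{proof}[Proof of Theorem \ref{main}]
If $h^1(X,\TT\FF(\g))=0$, the cohomology sequence of \eqref{seq} shows that $L\to H^0(N_{\FF(\g)})$ is surjective, so we assume only this. The kernel of this map is $\g$, by maximality. Writing $L=\g\oplus W$ as vector spaces, we obtain a bijection $W\to H^0(N_{\FF(\g)})$.

Let $T$ be a deformation of $\FF(\g)$ over $A$, with quotient $N$. By Lemma \ref{yoneda}, it is enough to show that $T=\langle G\rangle$ for exactly one deformation $G$ of $\g$ in $\Sigma$.

\smallskip
\emph{Existence.} Put $G=H^0(T)$, which is the kernel of $L_A\to H^0(N)$. By Lemma \ref{basis} this map is bijective on $W_A$. Therefore
\[
L_A=G\oplus W_A ,
\]
and $G$ is a direct summand of rank $d$. It is closed under the bracket because $T$ is. The $d$-dimensional subspace $G/\m G\subseteq L$ lies in $H^0(T/\m T)=\g$, so it equals $\g$.

Since $\g$ generates $T/\m T$, Nakayama's lemma shows that the support of $T/\langle G\rangle$ misses the closed fiber. As $X_A$ is proper over the local ring $A$, every non-empty closed subset of $X_A$ meets that fiber. Hence $\langle G\rangle=T$. In particular $\TT X_A/\langle G\rangle=N$ is flat, so $G$ is a deformation of $\g$ in $\Sigma$.

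\smallskip
\emph{Uniqueness.} If $G'$ is a deformation of $\g$ with $\langle G'\rangle=T$, then $G'\subseteq H^0(T)=G$. The surjection $L_A/G'\to L_A/G$ between free modules of the same finite rank is bijective, so $G'=G$. This establishes the isomorphism $\phi:\UU\to\VV$.

\smallskip
Finally, if $\g$ is rigid, we may take $\UU$ to lie over its open orbit. Every closed point of $\VV$ then has the form $\FF(a\cdot\g)=a\cdot\FF(\g)$ with $a\in\Aut(X)$, so $\FF(\g)$ is rigid.
\end{proof}

\begin{example}
The surjectivity hypothesis is strictly weaker than the vanishing of $h^1$. Let $X$ be an abelian variety of dimension $n$, so that $L$ is abelian and $\TT X=L\otimes\OO_X$. Any subspace $\g\subseteq L$ of dimension $d>0$ is a maximal subalgebra, with $\TT\FF(\g)=\g\otimes\OO_X$ and $N_{\FF(\g)}=(L/\g)\otimes\OO_X$. The map $L\to H^0(N_{\FF(\g)})=L/\g$ is surjective, so Theorem \ref{main} applies, although $h^1(X,\TT\FF(\g))=dn\neq0$.
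\end{example}

\end{document}
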